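\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\head}[1]{\medskip\noindent{\em #1}\ }
\newtheorem{theorem}{Theorem}

\begin{document}
\title{\Large\bf Statistical Mechanics of Recurrent Neural Networks\\
with Parallel Dynamics: Exact Statics Near Saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

The neurons of a recurrent network can be updated one after the other \cite{Hopfield}, or all at the same moment \cite{Little}. With symmetric synapses both rules lead to equilibrium, but the equilibrium distributions are different \cite{Peretto}. As long as a Hebbian network stores only finitely many patterns, the difference is hardly visible. The overlaps obey the same equations, and the free energy $\tilde F$ of the parallel network is twice the free energy $F$ of the sequential one \cite{AGS1,Coolen}. Near saturation, with $p=\alpha N$ patterns stored by $N$ neurons, the review \cite{Coolen} treats the sequential network only. It follows the replica-symmetric calculation of \cite{AGS2}, which is known to fail in part of the phase diagram.

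The sequential problem has recently been settled. Ali, Boursier, Chen, Ho, Issa and Mourrat \cite{ABCHIM} proved a variational formula for its free energy at all loads and temperatures (see also \cite{CCM} for Gaussian patterns, and \cite{BD} for the existence of the limit). For the parallel network the reference result is still the replica-symmetric theory of Fontanari and K\"oberle \cite{FK}. To my knowledge, even the existence of the limiting free energy at all temperatures has been open. There is a definite obstacle. The parallel network is equivalent to two copies of the system, coupled through an {\em indefinite} quadratic form. Its negative part is an anti-Hebbian interaction, which is capable of glassy behaviour on its own \cite{Nokura} and cannot be linearised with real Gaussian fields. Hence neither \cite{ABCHIM} nor the theory of non-convex Gaussian vector spin glasses \cite{CHI} applies.

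In this paper I solve the parallel network of \cite{Coolen} at every load and every temperature, without replicas or symmetry assumptions. The main step is to show that the anti-Hebbian part never freezes. Its partition function equals its annealed value to leading exponential order, {\em simultaneously} for all fields which the rest of the network can exert on it. What remains is a sequential network of three-state neurons, whose free energy is given by a Parisi formula with one scalar order parameter function. From this formula I derive the paramagnetic free energy and the exact temperature at which the paramagnetic phase ends. That temperature lies strictly above the sequential value $1+\sqrt\alpha$, so the relation $\tilde F=2F$ does not survive at any $\alpha>0$.

Section 2 states the results. Section 3 contains the new method, and needs only standard probabilistic inequalities. Section 4 solves the three-state network, by combining the recent solution of the spherical perceptron \cite{Sph} with a treatment of binary patterns adapted from \cite{ABCHIM}. Section 5 deals with the transition.

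\section{Definitions \& Main Results}

\subsection{The Hopfield Network with Parallel Dynamics}

We draw the components of $p$ patterns $\xi^\mu\in\{-1,1\}^N$ independently and uniformly, with $p/N\to\alpha\in(0,\infty)$. The synapses are
\[
J_{ij}=W_{ij}+d\,\delta_{ij},\qquad W_{ij}=\frac1N\sum_{\mu=1}^p\xi_i^\mu\xi_j^\mu .
\]
The parameter $d$ controls the self-interactions. The parallel model of \cite{Coolen} keeps the Hebbian diagonal and has $d=0$. The choice $d=-\alpha$ removes the diagonal, up to an irrelevant $o(1)$. With thresholds $\theta\in\R^N$, local fields $h(\sigma)=J\sigma+\theta$ and noise level $T=1/\beta>0$, the equilibrium partition function is \cite{Peretto}
\begin{equation}
\tilde Z(\theta)=\sum_{\sigma}e^{\beta\theta\cdot\sigma}\prod_i2\cosh[\beta h_i(\sigma)]
=\sum_{\sigma,\tau\in\{-1,1\}^N}e^{\beta\tau\cdot J\sigma+\beta\theta\cdot(\sigma+\tau)} .
\label{eq:Z}
\end{equation}
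Here $\sigma$ and $\tau$ represent two successive network states. We work with the pressure $N^{-1}\log\tilde Z=-\beta\tilde F/N$, in either of two regimes:
\[
\text{(A)}\quad d\geq0,\ T\text{ arbitrary};\qquad\qquad
\text{(B)}\quad T\geq2\alpha,\ d\text{ arbitrary}.
\]
Regime (A) contains the entire $(\alpha,T)$ plane of the model in \cite{Coolen}. Throughout we write
\[
\omega(s)=1-s+\log s,\qquad t_0=(1+2\beta)^{-1}.
\]
The letter $K$ denotes positive constants which do not depend on $N$ and may change from line to line, and $Dz$ is the standard Gaussian measure.

\subsection{Statement of the Results}

\head{Reduction to a Sequential Network.}
For $t\in[t_0,1]$ we define a Hopfield network with the same patterns, but with neurons $u_i\in\{-1,0,1\}$:
\begin{equation}
Z_t(\theta)=\sum_{u\in\{-1,0,1\}^N}(2b_t)^{N-|u|^2}e^{\beta u\cdot Wu+2\beta\theta\cdot u},
\qquad b_t=e^{-\beta\alpha t-2\beta d}.
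\label{eq:Zt}
\end{equation}

\begin{theorem}
Assume (A) or (B), and let $\delta,L>0$. For large $N$, with probability at least $1-e^{-LN}$, all $\theta\in\R^N$ obey
\[
\Big|\frac1N\log\tilde Z(\theta)-\beta d-\max_{t\in[t_0,1]}\Big\{\frac1N\log Z_t(\theta)+\frac\alpha2\omega(t)\Big\}\Big|\leq\delta .
\]
\end{theorem}
The thresholds may thus depend on the patterns, as do the generating fields with which one measures recall.

\head{The Free Energy.}
Let $\zeta$ run over the non-decreasing functions from $[0,1]$ to $[0,1]$. For $s>0$ put $\nu=2\beta\alpha s$ and $\varphi_t(H)=\log[2\cosh H+2b_t]$, and define
\begin{align}
\Phi_\zeta(h)&=\sup_y\ \E\Big[\varphi_t\Big(h+\sqrt\nu\,\mathsf B_1+\nu\!\int_0^1\!\zeta(q)y_q\,dq\Big)-\frac\nu2\int_0^1\!\zeta(q)y_q^2\,dq\Big],\label{eq:Phi}\\
S(\zeta)&=\frac12\int_0^1\!dq\,\Big[\frac1{\int_q^1\zeta(r)\,dr}-\frac1{1-q}\Big]\in[0,\infty].\label{eq:S}
\end{align}
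Here $\mathsf B$ is a standard Brownian motion, and $y$ runs over progressively measurable controls. Expression (\ref{eq:Phi}) is the usual control form \cite{AC} of the value $\Phi(0,h)$ of the solution of Parisi's equation
\begin{equation}
\partial_q\Phi+\frac\nu2\big[\partial_H^2\Phi+\zeta(q)(\partial_H\Phi)^2\big]=0,\qquad\Phi(1,H)=\varphi_t(H).
\label{eq:PDE}
\end{equation}

\begin{theorem}
Assume (A), or assume (B) with $d\geq-\frac12T\log2$. Then $N^{-1}\log\tilde Z(0)$ converges, almost surely and in mean, to
\begin{equation}
\tilde P=\beta d+\max_{m\in\R,\ s>0,\ t\in[t_0,1]}\Big\{-\beta m^2+\frac\alpha2[\omega(s)+\omega(t)]+\inf_\zeta\big[\Phi_\zeta(2\beta m)+\alpha S(\zeta)\big]\Big\}.
\label{eq:main}
\end{equation}
\end{theorem}
Two limits provide checks. For $\alpha=d=0$ the right-hand side is $2\max_m[\log2\cosh(\beta m)-\frac12\beta m^2]$, which is the finite-$p$ result $\tilde F=2F$. For $d\to\infty$, which forces $\sigma=\tau$, the maximum in (\ref{eq:main}) becomes the formula of \cite{ABCHIM} at inverse temperature $2\beta$ (up to the normalisation $\log2$).

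\head{The Paramagnetic Phase.}
Let $c_g\in(0,1)$ and $T_g$ be defined by
\begin{equation}
2\artanh c_g=\frac{\sqrt\alpha}{1+c_g}+\frac{\alpha}{2+\sqrt\alpha\,(1+c_g)},\qquad T_g=(1+c_g)(1+\sqrt\alpha).
\label{eq:Tg}
\end{equation}
The root is unique, since the left-hand side increases from $0$ to $\infty$ and the right-hand side decreases. With $I(c)=\frac12(1+c)\log(1+c)+\frac12(1-c)\log(1-c)$ we also define
\[
\psi_T(c)=2\log2-I(c)-\frac\alpha2\log\big[(1-\beta c)^2-\beta^2\big].
\]

\begin{theorem}
Let $d=0$ and $\alpha>0$. For all $T\geq T_g$ one has $\tilde P=\psi_T(c_T)$, where $c_T$ is the smallest positive root of
\begin{equation}
2\artanh c=\frac\alpha{T-1-c}+\frac\alpha{T+1-c}.
\label{eq:cT}
\end{equation}
The function $\psi_T(c_T)$ continues analytically through $T_g$, but $\tilde P<\psi_T(c_T)$ on an interval of temperatures immediately below $T_g$. In particular, $\tilde P$ is not analytic at $T_g$.
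\end{theorem}
One has $T_g=1+\frac32\sqrt\alpha+O(\alpha)$ for small $\alpha$, and $T_g/(1+\sqrt\alpha)\to2$ for large $\alpha$. The sequential free energy is analytic for $T>1+\sqrt\alpha$ \cite{Tal98}. So at no positive load can $\tilde F=2F$ hold for all $T$, even up to an analytic correction. Paramagnetic saddle-points and their instabilities belong to the replica analysis of \cite{FK}, and I claim no priority for such expressions. The content of Theorem 3 is that they are exact, and that no other state takes over at a higher temperature.

\section{Elimination of the Oscillating Neurons}

\subsection{Persistent \& Oscillating Components}

We put $u=\frac12(\sigma+\tau)$ and $v=\frac12(\sigma-\tau)$ in (\ref{eq:Z}). At each site precisely one of $u_i,v_i$ is non-zero, and $v$ lives on the neurons that change state. Now
\[
\tau\cdot J\sigma=u\cdot Wu-v\cdot Wv+d(N-2|v|^2).
\]
We linearise the positive term with $z\in\R^p$, which generates the fields
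\[
H_i=\sqrt{2\beta/N}\sum_\mu\xi_i^\mu z_\mu+2\beta\theta_i ,
\]
and we sum over $u$ at fixed $v$. The same linearisation can be applied to (\ref{eq:Zt}). This gives the exact identities
\begin{equation}
e^{-\beta dN}\tilde Z(\theta)=\int\!Dz\,Y(\kappa)\prod_i2\cosh H_i,\qquad
e^{\frac12N\alpha\omega(t)}Z_t(\theta)=\int\!Dz\,B_t(\kappa)\prod_i2\cosh H_i .
\label{eq:split}
\end{equation}
Here $\kappa_i=e^{-2\beta d}/\cosh H_i$ lies in $[0,\kappa_*]$, with $\kappa_*=e^{-2\beta d}$, and
\begin{gather*}
Y(\kappa)=\sum_{v\in\{-1,0,1\}^N}\pi(v)\,e^{-\beta v\cdot Wv},\qquad\pi(v)=\prod_i(\kappa_i/2)^{v_i^2},\\
B_t(\kappa)=e^{\frac12N\alpha\omega(t)}\prod_i(1+\kappa_ie^{-\beta\alpha t}),\qquad B(\kappa)=\max_{t\in[t_0,1]}B_t(\kappa).
\end{gather*}
So $Y$ describes an anti-Hebbian network in which site $i$ is occupied with fugacity $\kappa_i$. The fugacities in (\ref{eq:split}) depend on the patterns in a way we cannot control. We therefore prove a statement about all of them: under (A) or (B), for all $\delta,L>0$ and large $N$,
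\begin{equation}
\Prob\Big[\sup_{\kappa\in[0,\kappa_*]^N}|\log Y(\kappa)-\log B(\kappa)|>\delta N\Big]\leq e^{-LN}.
\label{eq:uniform}
\end{equation}
Theorem 1 follows from (\ref{eq:split},\ref{eq:uniform}). Indeed, let $\mathcal T$ be a grid of $N+1$ equidistant points in $[t_0,1]$. Since $\log B_t$ is $KN$-Lipschitz in $t$, we have $B_t\leq B\leq K\sum_{t'\in\mathcal T}B_{t'}$. The maximum over $t$ can thus be taken outside the integral at the cost of a factor $KN$.

It is enough to prove the bound (\ref{eq:uniform}) for one deterministic $\kappa$ at a time, provided it is uniform in $\kappa$ and holds for every $L$. For $Y$ is non-decreasing in each $\kappa_i$, and $\log B$ is $1$-Lipschitz in each $\kappa_i$. We may therefore round $\kappa$ up and down to a grid of small mesh, which has at most $K_\delta^N$ points. From now on $\kappa$ is fixed, and all error terms are uniform in $\kappa$.

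\subsection{Calculation of All Integer Moments}

\head{A Single-Site Inequality.}
Let $0<\lambda\leq\beta\alpha$ and $a=\kappa_ie^{-\lambda}/(1+\kappa_ie^{-\lambda})$. We claim that there is an $\epsilon>0$, depending only on $\alpha,\beta,d$, such that
\begin{equation}
1+a(\cosh h-1)\leq\exp\Big[\frac{h^2}{4(1+\epsilon)\lambda}\Big]\qquad\text{for all }h\in\R .
\label{eq:subgauss}
\end{equation}
Comparison of Taylor coefficients shows that it suffices to have $(1+\epsilon)^j\gamma_j\leq1$ for all $j\geq1$, where $\gamma_j=a(4\lambda)^jj!/(2j)!$. In regime (A) we have $a\leq e^{-\lambda}$, and $e^{-\lambda}\lambda^j\leq(j/e)^j$. Stirling's bounds then give
\[
\gamma_j\leq\Big(\frac{4j}e\Big)^j\frac{j!}{(2j)!}\leq\frac{e^{1/12}}{\sqrt2}<1 .
\]
In regime (B) we have $2\lambda\leq1$, and $2^jj!\leq(2j)!$ gives $\gamma_j\leq\kappa_*/(1+\kappa_*)<1$. In both regimes $2^j\gamma_j\leq(8\beta\alpha)^j/j!$, which is below $1$ beyond a fixed value of $j$. Only finitely many $j$ therefore constrain $\epsilon\leq1$, and (\ref{eq:subgauss}) follows. This is the only place in the present section where (A) or (B) is used.

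\head{No Gain from Aligning with a Subspace.}
For $w\in[0,1]$ one has the Legendre representation
\begin{equation}
-\frac\alpha2\log(1+2\beta w)=\max_{t\in[t_0,1]}\Big[\frac\alpha2\omega(t)-\beta\alpha tw\Big],
\label{eq:legendre}
\end{equation}
with the maximum attained only at $t=(1+2\beta w)^{-1}$. Let $\epsilon_1=\frac12\epsilon\beta\alpha t_0$. We show that every orthogonal projection $P$ in $\R^N$ of rank at most $k$ obeys
\begin{equation}
\sum_v\pi(v)\Big[1+\frac{2\beta}N|v-Pv|^2\Big]^{-N\alpha/2}e^{\epsilon_1|Pv|^2}\leq K_kN\,B .
\label{eq:subspace}
\end{equation}
We insert (\ref{eq:legendre}), replace the maximum by $K$ times a sum over $\mathcal T$, and use $|v-Pv|^2=|v|^2-|Pv|^2$. With $\lambda=\beta\alpha t$, the term labelled by $t$ is at most $B_t\,\E_v\exp[(1+\frac12\epsilon)\lambda|Pv|^2]$. Under $\E_v$ the $v_i$ are independent and symmetric, and non-zero with the probabilities $a$ defined above. Gaussian linearisation and (\ref{eq:subgauss}) give
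\[
\E_ve^{(1+\frac\epsilon2)\lambda|Pv|^2}=\int\!Dg\ \E_ve^{\sqrt{(2+\epsilon)\lambda}\,v\cdot Pg}
\leq\int\!Dg\ \exp\Big[\frac{1+\epsilon/2}{1+\epsilon}\,\frac{|Pg|^2}2\Big]\leq\Big(\frac{2+2\epsilon}{\epsilon}\Big)^{k/2},
\]
which proves (\ref{eq:subspace}).

\head{The Average over the Patterns.}
Take $v^1,\ldots,v^k\in\{-1,0,1\}^N$, with Gram matrix $G_{ab}=v^a\cdot v^b/N$. A single pattern contributes the factor
\[
\E\,e^{-\frac\beta N\sum_a(\xi\cdot v^a)^2}=\int\!Dg\prod_i\cos\Big[\sqrt{2\beta/N}\sum_ag_av_i^a\Big]=\det(1+2\beta G)^{-1/2}+O(K_k/N),
\]
where we used $|\cos x-e^{-x^2/2}|\leq Kx^4$. The determinant lies between $1$ and $(1+2\beta)^k$. Hence, uniformly in the $v^a$,
\begin{equation}
\E\,e^{-\beta\sum_av^a\cdot Wv^a}=e^{o(N)}\det(1+2\beta G)^{-N\alpha/2}.
\label{eq:average}
\end{equation}
Let $P_a$ project on the span of $v^1,\ldots,v^{a-1}$, and let $M_a=\frac{2\beta}N\sum_{b<a}v^b(v^b)^\dagger$. As $M_a\geq0$ vanishes on the range of $1-P_a$, we have $(1+M_a)^{-1}\geq1-P_a$. The matrix determinant lemma now gives
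\[
\det(1+2\beta G)=\prod_{a=1}^k\Big[1+\frac{2\beta}Nv^a\cdot(1+M_a)^{-1}v^a\Big]\geq\prod_{a=1}^k\Big[1+\frac{2\beta}N|v^a-P_av^a|^2\Big].
\]
We sum over $v^k,v^{k-1},\ldots,v^1$, in this order, and apply (\ref{eq:subspace}) each time. The result is
\begin{equation}
\E Y^k\leq e^{o(N)}B^k\quad\text{for each fixed }k,\qquad\qquad\E Y\geq e^{-o(N)}B,
\label{eq:moments}
\end{equation}
where the second inequality is (\ref{eq:average}) for $k=1$ combined with (\ref{eq:legendre}).

We also need the part $Y_\eta$ of the double sum $Y^2$ which comes from pairs with $|v^1\cdot v^2|\geq\eta N$, for $0<\eta\leq1$. Such pairs have $|P_2v^2|^2\geq\eta^2N$. Using the factor $e^{\epsilon_1|Pv|^2}$ in (\ref{eq:subspace}), we get
\begin{equation}
\E Y_\eta\leq e^{-\epsilon_1\eta^2N+o(N)}B^2 .
\label{eq:overlap}
\end{equation}

\subsection{From Moments to Super-Exponential Bounds}

\head{Upper Deviations.}
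By (\ref{eq:moments}) and Markov's inequality, $\Prob[Y>e^{\delta N}B]\leq e^{-k\delta N+o(N)}$. Since $k$ is arbitrary, this is below $e^{-LN}$ for large $N$.

\head{Lower Deviations.}
We first find a moderately large set of good pattern realisations. We then show that these remain good, with overwhelming probability, when the patterns are slightly corrupted. Fix $\delta,\eta\in(0,1)$ and let
\[
\mathcal A=\big\{\xi:\ Y\geq\tfrac12\E Y,\ \ Y_\eta\leq e^{-\epsilon_1\eta^2N/2}B^2\big\}.
\]
By (\ref{eq:moments}) and the Paley--Zygmund inequality, the first condition holds with probability $e^{-o(N)}$. By (\ref{eq:overlap}), the second fails with exponentially small probability. So $\Prob[\mathcal A]\geq e^{-o(N)}$.

For $\xi\in\mathcal A$ let $\varrho(v)=\pi(v)e^{-\beta v\cdot Wv}/Y$, and let $\Gamma=\sum_v\varrho(v)vv^\dagger$. For large $N$,
\begin{equation}
\Tr\Gamma\leq N,\qquad\Tr\Gamma^2\leq N^2(\eta^2+Y_\eta/Y^2)\leq2\eta^2N^2,\qquad\Tr(W\Gamma)\leq\kappa_*N/\beta .
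\label{eq:Gamma}
\end{equation}
The last bound holds because $Y\geq1$ (take $v=0$), whereas $\log Y+\beta\Tr(W\Gamma)=\sum_v\varrho\log(\pi/\varrho)\leq\log\sum_v\pi\leq\kappa_*N$. In particular, the operator norm obeys $\|\Gamma\|\leq2\eta N$.

Now obtain $\xi'$ from $\xi$ by flipping each component independently with probability $\delta/2$. Then $\xi'=(1-\delta)\xi+n$, where, given $\xi$, the components of $n$ are independent, centred and bounded by $2$. Jensen's inequality gives
\begin{gather*}
\log Y(\xi')\geq\log Y(\xi)-\beta\Tr[(W'-W)\Gamma],\\
\Tr[(W'-W)\Gamma]\leq\frac{2(1-\delta)}N\sum_\mu n^\mu\cdot\Gamma\xi^\mu+\frac1N\sum_\mu n^\mu\cdot\Gamma n^\mu .
\end{gather*}
The squared coefficients of the linear term add up to at most $4\Tr(W\Gamma^2)/N\leq K\eta N$, by (\ref{eq:Gamma}). The quadratic term has mean at most $2\delta p$. Its matrix has operator norm at most $2\eta$, and squared Hilbert--Schmidt norm at most $2\eta^2p$. By the inequalities of Hoeffding and Hanson--Wright \cite{RV}, each term exceeds its mean by $\delta N$ with probability at most $2e^{-\delta^2N/K\eta}$. Hence there are $K_1,K_2$, depending only on $\alpha,\beta,d$, such that the set $\mathcal C=\{\xi:\log Y<\log B-K_1\delta N\}$ obeys
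\[
\Prob[\xi\in\mathcal A,\ \xi'\in\mathcal C]\leq4e^{-\delta^2N/K_2\eta}.
\]
On the other hand, Borell's reverse hypercontractive inequality \cite{Borell,MORSS} states that, for uniform $\xi$ and a copy $\xi'$ with correlation $1-\delta$, any two sets satisfy
\[
\Prob[\xi\in\mathcal A,\ \xi'\in\mathcal C]\geq\big(\Prob[\mathcal A]\,\Prob[\mathcal C]\big)^{1/\delta}.
\]
It follows that $\Prob[\mathcal C]\leq\exp[-\delta^3N/K_2\eta+o(N)]$. The set $\mathcal C$ does not depend on $\eta$, and we may take $\eta$ as small as we like. This completes the proof of (\ref{eq:uniform}) and of Theorem 1.

\section{The Free Energy Near Saturation}

We now put $\theta=0$, fix $t$, and write $\varphi=\varphi_t$ and $b=b_t$. The hypotheses of Theorem 2 imply $b\leq2$. By (\ref{eq:split}),
\[
Z_t=\int\!Dz\ e^{\sum_i\varphi(H_i)}.
\]
The function $\varphi$ is even, convex, positive and $1$-Lipschitz, and its higher derivatives are bounded. With Gaussian patterns and $|z|$ fixed, this integral would be a spherical perceptron in which the neurons play the role of constraints.

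\subsection{Properties of the Parisi Functional}

\head{Two Quoted Results.}
Let $x$ denote a unit vector in $\R^n$, with $n/N\to\alpha$, and let $dx$ be the uniform probability measure. Let $g,g_1,\ldots,g_N$ be independent standard Gaussian vectors. In the next two statements $\Phi_\zeta$ is defined by (\ref{eq:Phi}), with a function $f$ in place of $\varphi_t$.

\smallskip\noindent(i) For bounded continuous $f$, \cite[Theorem 1]{Sph} proves the formula predicted in \cite{GR}. In our normalisation it reads
\begin{equation}
\lim_{N\to\infty}\frac1N\E\log\int\!dx\ e^{\sum_{i\leq N}f(h+\sqrt\nu\,g_i\cdot x)}=\inf_\zeta[\Phi_\zeta(h)+\alpha S(\zeta)].
\label{eq:perceptron}
\end{equation}

\smallskip\noindent(ii) Let $\bra\cdot\ket$ be the average over a random probability measure on the unit sphere, independent of $g$. Suppose that the array of overlaps $x^a\cdot x^b$ of its samples converges in law to an array obeying the Ghirlanda--Guerra identities. Then the limiting overlap lies in $[0,1]$. If $\zeta$ is its distribution function, and $f$ is smooth with compact support, then
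\begin{equation}
\E\log\bra e^{f(h+\sqrt\nu\,g\cdot x)}\ket\to\Phi_\zeta(h).
\label{eq:fresh}
\end{equation}
This is a standard consequence of Panchenko's ultrametricity theorem \cite[Chapter 2]{Pan}, and is written out in \cite[Sections 2--3]{Sph}.

\smallskip
Both statements extend to $f=\varphi$. They hold for $\min(\varphi,\Lambda)$, which is a constant plus a uniform limit of smooth functions with compact support. Undoing this truncation at one site changes the expected logarithm by at most $\E[e^{\varphi(X)};\varphi(X)>\Lambda]$, with $X$ Gaussian of mean $h$ and variance $\nu$. This tends to zero as $\Lambda\to\infty$. In (\ref{eq:Phi}) we may restrict ourselves to $|y_q|\leq1$, since clipping the control of a $1$-Lipschitz function never lowers the value. The truncation error in $\Phi_\zeta$ therefore also vanishes, uniformly in $\zeta$. For the same reason $\Phi_\zeta(h)$ is continuous in $\zeta$ in the $L^1$ sense, and locally Lipschitz in $(h,\sqrt s,t)$ uniformly in $\zeta$.

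\head{Concavity in the Squared Field.}
We have
\begin{equation}
\varphi''(H)=\frac{1+b\cosh H}{(\cosh H+b)^2},\qquad
\frac{d\varphi''}{d\cosh H}=\frac{b^2-2-b\cosh H}{(\cosh H+b)^3}.
\label{eq:GHS}
\end{equation}
For $b\leq2$, therefore, $\varphi''$ decreases strictly in $|H|$. This is the GHS property of \cite{EMN}, and it is preserved by (\ref{eq:PDE}). For a step function $\zeta$, the odd bounded function $\chi=\partial_H^3\Phi$ solves
\[
\partial_q\chi+\tfrac12\nu\,\partial_H^2\chi+\nu\zeta\,\partial_H\Phi\,\partial_H\chi+3\nu\zeta\,\partial_H^2\Phi\,\chi=0 ,
\]
an equation with bounded coefficients. The maximum principle on $H\geq0$ gives $\chi\leq0$ there. So $\Phi_\zeta'(h)/h$ is non-increasing for $h>0$, which says that $\Phi_\zeta$ is a concave function of $h^2$. By continuity this holds for all $\zeta$. For $m\in\R^\ell$ and uniform $\xi\in\{-1,1\}^\ell$, Jensen's inequality now gives
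\begin{equation}
\E_\xi\Phi_\zeta(2\beta m\cdot\xi)\leq\Phi_\zeta(2\beta|m|).
\label{eq:jensen}
\end{equation}
For binary neurons ($b=0$) this concavity is used to the same end in \cite{ABCHIM}.

\subsection{Condensed \& Non-Condensed Patterns}

The first two steps below follow the scheme of \cite{ABCHIM}.

\head{Isolating Finitely Many Patterns.}
Outside an event of exponentially small probability we have $\|W\|\leq K$, and then $\sum_i\varphi(H_i)\leq KN+K\sqrt N|z|$. Since $Z_t\geq1$, restricting the integral to $|z|^2\leq RN$ changes it by at most a factor $2$, for any sufficiently large constant $R$. Fix such an $R$ (constants may now depend on it), fix $\delta\in(0,1)$, and let $\ell=\lceil R/\delta^2\rceil$.

For a set $\mathcal I$ of $\ell$ pattern labels, let $Z_{\mathcal I}$ be the integral over the region where $|z|^2\leq RN$ and $|z_\mu|\leq\delta\sqrt N$ for all $\mu\notin\mathcal I$. These regions cover the ball, and there are at most $p^\ell$ of them. The variables $\log Z_{\mathcal I}$ are identically distributed. As functions of the pattern components they are convex and $K\sqrt N$-Lipschitz. By Talagrand's inequality \cite{Tal95}, deviations of order $N$ from the mean have exponentially small probability. Hence $N^{-1}\log Z_t$ is exponentially concentrated around $N^{-1}\E\log Z_{\mathcal I}$, with $\mathcal I=\{1,\ldots,\ell\}$.

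\head{Making the Other Patterns Gaussian.}
For $\mu>\ell$ we replace $\xi_i^\mu$ by $\sqrt r\,\xi_i^\mu+\sqrt{1-r}\,g_i^\mu$, with $r\in[0,1]$ and independent standard Gaussians $g_i^\mu$. The third derivative of $\log Z_{\mathcal I}$ with respect to such a component is bounded by
\[
KN^{-3/2}\bra|z_\mu|^3\ket\leq K\delta\bra z_\mu^2\ket/N ,
\]
where $\bra\cdot\ket$ is the Gibbs average over $z$. Moving $\xi_i^\mu$ within $[-1,1]$ changes $H_i$ by at most $K\delta$, and therefore changes $\bra z_\mu^2\ket$ by at most a constant factor. We differentiate in $r$ and integrate by parts, exactly for $g_i^\mu$ and by Taylor's formula for $\xi_i^\mu$. The second derivatives cancel, which leaves
\[
\Big|\frac d{dr}\E\log Z_{\mathcal I}\Big|\leq\frac{K\delta}N\sum_{i,\mu}\E\bra z_\mu^2\ket\leq K\delta N .
\]
At $r=0$ the constraints $|z_\mu|\leq\delta\sqrt N$ can be dropped. Without them, rotation invariance makes the direction of $(z_\mu)_{\mu>\ell}$ uniform under the disorder-averaged Gibbs measure, so they are violated with exponentially small probability. Thus the two partition functions are within a factor $2$ with probability tending to one. Their logarithms are concentrated, so the means differ by $o(N)$.

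We now write $(z_\mu)_{\mu\leq\ell}=\sqrt{2\beta N}\,m$ and $(z_\mu)_{\mu>\ell}=\sqrt{sn}\,x$, with $n=p-\ell$ and $|x|=1$. The Gaussian weight of $(m,s)$ is $\exp N[-\beta|m|^2+\frac12\alpha\omega(s)+o(1)]$. With $\xi_i=(\xi_i^1,\ldots,\xi_i^\ell)$, define
\[
Q_N(m,s)=\frac1N\E\log\int\!dx\ e^{\sum_i\varphi(2\beta m\cdot\xi_i+\sqrt\nu\,g_i\cdot x)} .
\]
The logarithm appearing here is concentrated, and with high probability it is $KN$-Lipschitz in $(m,\sqrt s)$. Laplace's method on a finite net of parameter values therefore gives
\begin{equation}
\frac1N\E\log Z_{\mathcal I}=\sup_{2\beta|m|^2+\alpha s\leq R}\Big\{-\beta|m|^2+\frac\alpha2\omega(s)+Q_N(m,s)\Big\}+O(\delta)+o(1).
\label{eq:laplace}
\end{equation}

\head{One Condensed Pattern Suffices.}
Let $h=2\beta|m|$. If $m$ has a single non-zero component, the signs $\xi_i$ can be absorbed into the $g_i$ because $\varphi$ is even. Then (\ref{eq:perceptron}) gives $Q_N\to\inf_\zeta[\Phi_\zeta(h)+\alpha S(\zeta)]$. We show that for general $m$ this value is an upper bound on $\limsup Q_N$.

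We add to the exponent the standard Gaussian perturbation of \cite[Section 3.2]{Pan}, with strength $N^{3/8}$, which changes $Q_N$ by $o(1)$. Then we replace the fields $2\beta m\cdot\xi_i$ by $h$, one site at a time. At step $j$ the expected logarithm increases by
\[
\Delta_j=\E\log\bra e^{\varphi(h+\sqrt\nu\,g_j\cdot x)}\ket_j-\E\log\bra e^{\varphi(2\beta m\cdot\xi_j+\sqrt\nu\,g_j\cdot x)}\ket_j ,
\]
where $\bra\cdot\ket_j$ is the current perturbed Gibbs average with site $j$ left out. The $\Delta_j$ are uniformly bounded. Each of these systems has a log-partition function with fluctuations $O(\sqrt N)$. By \cite[Theorem 3.2]{Pan}, the Ghirlanda--Guerra identities therefore hold asymptotically, on average over the parameters of the perturbation, along any sequence $j=j_N$.

Suppose that the parameter average of some $\Delta_{j_N}$ stayed below a negative constant along a subsequence. By Markov's inequality we could select parameter values for which the errors in the identities vanish, while $\Delta_{j_N}$ stays negative and bounded away from zero. Along a further subsequence the overlap array converges. Then (\ref{eq:fresh}) gives $\Delta_{j_N}\to\Phi_\zeta(h)-\E_\xi\Phi_\zeta(2\beta m\cdot\xi)$ for some $\zeta$, and this is non-negative by (\ref{eq:jensen}). The contradiction shows that the averaged sum $\sum_j\Delta_j$ is at least $-o(N)$, as required.

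We insert this into (\ref{eq:laplace}) and let $\delta\to0$. Then $N^{-1}\log Z_t$ converges, with exponential concentration, to
\[
\max_{m\in\R,\ s>0}\Big\{-\beta m^2+\frac\alpha2\omega(s)+\inf_\zeta[\Phi_\zeta(2\beta m)+\alpha S(\zeta)]\Big\}.
\]
The restriction $2\beta m^2+\alpha s\leq R$ could be omitted because the limit is the same for all large $R$. This also shows that the maximum is attained, since $\omega(s)\to-\infty$ as $s\to0$. One value of $R$ serves for all $t\in[t_0,1]$, and $N^{-1}\log Z_t$ is $\beta\alpha$-Lipschitz in $t$. So Theorem 1 gives (\ref{eq:main}), with almost sure convergence by the Borel--Cantelli lemma. Convergence in mean follows from $|\log\tilde Z(0)|\leq KN(1+\|W\|)$. This proves Theorem 2.

\section{The Paramagnetic Phase \& the Freezing Transition}

In this section $d=0$. We write $U(m,s,t)$ for the expression in braces in (\ref{eq:main}), and $D=T-1-c$, so that
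\[
\psi_T'(c)=-\artanh c+\frac\alpha2\Big[\frac1D+\frac1{D+2}\Big],\qquad
\psi_T''(c)=-\frac1{1-c^2}+\frac\alpha2\Big[\frac1{D^2}+\frac1{(D+2)^2}\Big].
\]

\subsection{The Upper Bound}

\head{Two Elementary Inequalities.}
Let $\bar c=\min\{1,c_g+\frac14\sqrt\alpha\}$ and $\bar D=T-1-\bar c$. We claim that for $T\geq T_g$ one has $\bar D>0$ and
\begin{equation}
\frac\alpha{\bar D^2}+\frac\alpha{(\bar D+2)^2}<2,\qquad\qquad2\artanh\bar c>\frac\alpha{\bar D}+\frac\alpha T .
\label{eq:elementary}
\end{equation}
By monotonicity it suffices to take $T=T_g$. Then $\bar D\geq(\frac34+c_g)\sqrt\alpha$. For $\alpha\leq1$ the first sum is at most $\frac{16}9+\frac{16}{121}<2$. For $\alpha>1$ we have $c_g>\frac14$, since $2\artanh\frac14=\log\frac53<\frac45$. So $\bar D>\sqrt\alpha$, and the first inequality again holds.

The second inequality is trivial if $\bar c=1$. Otherwise we compare it with (\ref{eq:Tg}), which reads $2\artanh c_g=\alpha/D_g+\alpha/(D_g+2)$ with $D_g=(1+c_g)\sqrt\alpha$. The left-hand side has increased by more than $\frac12\sqrt\alpha$. The two terms on the right have increased by
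\[
\frac\alpha{\bar D}-\frac\alpha{D_g}\leq\frac{\sqrt\alpha}3,\qquad
\frac\alpha{T_g}-\frac\alpha{D_g+2}\leq\frac{1-c_g}{1+c_g}\,\frac{\alpha}{(1+\sqrt\alpha)(2+\sqrt\alpha)}\leq\frac{\sqrt\alpha}6 .
\]
In the last step we used $(1+\sqrt\alpha)(2+\sqrt\alpha)\geq6\sqrt\alpha$ for $\alpha\leq1$. For $\alpha>1$ the same product exceeds $5\sqrt\alpha$, and $c_g>\frac14$. This proves (\ref{eq:elementary}).

Being strict, the inequalities (\ref{eq:elementary}) persist on an interval below $T_g$, and we work with all such $T$. They imply that $\psi_T$ is strictly concave on $[0,\bar c)$, with $\psi_T'(0)>0$ and $\psi_T'<0$ near $\bar c$. Its maximum there is at the root $c_T$ of (\ref{eq:cT}), which is analytic in $T$ by the implicit function theorem. The sign of $\psi_T'(c_g)$ shows that $c_T\leq c_g$ for $T\geq T_g$, and that $c_T>c_g$ for $T<T_g$.

\head{A Replica-Symmetric Trial Function.}
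Fix $t$, and define for $w>0$
\[
\rho(w)=\frac1{1+e^{-\beta\alpha(w+t)}},\qquad
A(w)=\frac\alpha2[\omega(w)+\omega(t)]+\log[2e^{\beta\alpha w}+2e^{-\beta\alpha t}].
\]
Note that $A'(w)=\frac12\alpha[1/w-1+2\beta\rho(w)]$. For $w\leq s$ we choose $\zeta={\bf 1}_{[q,1]}$ with $q=1-w/s$. Then
\[
S(\zeta)=\frac12\Big[\frac q{1-q}+\log(1-q)\Big],\qquad
\Phi_\zeta(h)=\int\!Dz\,\log\big[2e^{\beta\alpha w}\cosh(h+z\sqrt{\nu q})+2e^{-\beta\alpha t}\big].
\]
By (\ref{eq:GHS}) we have $\log[1+\rho(\cosh H-1)]\leq\frac12\rho H^2$ for $\rho=\rho(w)$, with strict inequality if $H\neq0$. Collecting terms, we find
\begin{equation}
U(m,s,t)\leq A(w)+(s-w)A'(w)-\beta m^2[1-2\beta\rho(w)],
\label{eq:RSbound}
\end{equation}
and this inequality is strict if $s>w$.

Now $A'(w)>0$ for $w\leq1$. At $\bar w=T/\bar D$, the second inequality in (\ref{eq:elementary}) gives $\beta\alpha(\bar w+t)<2\artanh\bar c$. This means that $2\rho(\bar w)<1+\bar c$, i.e.\ $A'(\bar w)<0$. So $A'$ has a first zero $w_t\in(1,\bar w)$. We put $c=2\rho(w_t)-1\in(0,\bar c)$, so that $1/w_t=1-\beta(1+c)>0$. We use (\ref{eq:RSbound}) with $w=\min\{s,w_t\}$. The middle term then vanishes, and $2\beta\rho(w)<1$. Hence
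\begin{equation}
U(m,s,t)\leq A(w)\leq A(w_t)\leq\psi_T(c)\leq\psi_T(c_T).
\label{eq:chain}
\end{equation}
For the third step we wrote
\[
A(w_t)=2\log2-I(c)-\frac\alpha2\log[1-\beta(1+c)]+\frac\alpha2\omega(t)-\frac12\beta\alpha t(1-c)
\]
and applied (\ref{eq:legendre}). Thus $\tilde P\leq\psi_T(c_T)$. Equality throughout (\ref{eq:chain}) requires $m=0$, $s=w_t$, $c=c_T$ and equality in (\ref{eq:legendre}). It is therefore possible only at the point
\begin{equation}
m=0,\qquad s=\frac T{T-1-c_T},\qquad t=\frac T{T+1-c_T}.
\label{eq:point}
\end{equation}

\subsection{Stability \& Breakdown of the Paramagnetic Solution}

At the point (\ref{eq:point}) we have $\rho\equiv\rho(s)=\frac12(1+c_T)$, by (\ref{eq:cT}). The choice $\zeta\equiv1$ gives the value $A(s)=\psi_T(c_T)$. It remains to decide whether this choice attains the infimum in (\ref{eq:main}). The deciding quantity is $\nu\rho=\alpha(1+c_T)/(T-1-c_T)$. By our comparison of $c_T$ with $c_g$, it is at most $\sqrt\alpha$ for $T\geq T_g$, and it exceeds $\sqrt\alpha$ for $T<T_g$.

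\head{Above the Transition.}
For $\zeta\equiv1$ the solution of (\ref{eq:PDE}) is
\[
\Phi(q,H)=\log[2e^{\beta\alpha s(1-q)}\cosh H+2e^{-\beta\alpha t}],
\]
and (\ref{eq:GHS}) gives $0\leq\partial_H^2\Phi\leq\rho$. The optimal control is $y_q=\partial_H\Phi(q,X_q)$, where $dX_q=\nu y_q\,dq+\sqrt\nu\,d\mathsf B_q$ and $X_0=0$. It is a martingale, with $dy_q=\sqrt\nu\,\partial_H^2\Phi\,d\mathsf B_q$, $y_0=0$ and $y_1=\varphi'(X_1)$. Hence $\E y_q^2\leq\nu\rho^2q$.

As in \cite{AC}, we use this same control for an arbitrary $\zeta$, and bound the convex function $\varphi$ by its tangent at $X_1$. Since $\E[y_1y_q]=\E y_q^2$, this gives
\[
\Phi_\zeta(0)\geq\Phi_1(0)-\frac\nu2\int_0^1(1-\zeta)\,\E y_q^2\,dq\geq\Phi_1(0)-\frac{\nu^2\rho^2}2\int_0^1(1-\zeta)\,q\,dq .
\]
Similarly, the convexity of $x\mapsto1/x$ in (\ref{eq:S}) gives
\[
S(\zeta)\geq\frac12\int_0^1(1-\zeta)\frac q{1-q}\,dq\geq\frac12\int_0^1(1-\zeta)\,q\,dq .
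\]
For $T\geq T_g$ we have $\nu^2\rho^2\leq\alpha$. So $\zeta\equiv1$ is optimal, and $\tilde P=\psi_T(c_T)$.

\head{Below the Transition.}
Take $\zeta={\bf 1}_{[q,1]}$ with small $q$, and let $\Psi=\Phi(q,z\sqrt{\nu q})$, with $\Phi(q,H)$ as above and $z$ a standard Gaussian. Then $\Phi_\zeta(0)=\E\Psi$, whereas $\Phi_1(0)=\log\E e^\Psi$. The variance of $\Psi$ is $\frac12\nu^2\rho^2q^2+O(q^3)$, and its higher cumulants contribute $O(q^3)$. Therefore
\[
\Phi_\zeta(0)+\alpha S(\zeta)=\Phi_1(0)+\tfrac14(\alpha-\nu^2\rho^2)q^2+O(q^3).
\]
For $T<T_g$ the coefficient of $q^2$ is negative, so $U<\psi_T(c_T)$ at the point (\ref{eq:point}). At all other points the same strict inequality was obtained from (\ref{eq:chain}). As the maximum in (\ref{eq:main}) is attained, we conclude that $\tilde P<\psi_T(c_T)$. This proves Theorem 3.

\section{Epilogue}

With parallel dynamics, the Hopfield network of \cite{Coolen} now has an exact free energy at every load and noise level. Updating all neurons at once does not add a second glassy order parameter. The neurons which change state act on the others only through the single number $t$. The reason is the inequality (\ref{eq:subgauss}): whatever the oscillating neurons could gain by aligning with a favourable subspace is less than the entropy they would lose. Parallel updating does change the physics, however, since the paramagnetic phase ends at the higher noise level (\ref{eq:Tg}).

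Several questions are left open. For $d<0$, and in particular for networks without self-interactions, I have proved the reduction only for $T\geq2\alpha$. For $d=-\alpha$ the explicit formula (\ref{eq:main}) is proved for $T\geq2\alpha/\log2$. At lower noise levels (\ref{eq:subgauss}) can fail, and a different argument will be needed. Secondly, I have not solved the variational problem below $T_g$, so the position of the first-order transition to recall is still to be extracted from (\ref{eq:main}). Finally, these are equilibrium statements, and they do not determine the basins of attraction of the stored patterns.

\end{document}
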